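\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Punctured-surface groups]{Triangulated cores of punctured-surface groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gu\'eritaud proved that the Epstein--Penner decomposition of the convex core of a quasifuchsian punctured-torus group can be read off from the pleating laminations. We extend this to punctured surfaces of every genus: for almost all pleating laminations, all but finitely many $3$-cells are the tetrahedra of two explicit flip sequences, obtained from the laminations by a form of Rauzy induction. For once-punctured surfaces of genus at least two, we show that neither ``almost all'' nor ``all but finitely many'' can be dropped.
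\end{abstract}

\maketitle

\section{Introduction}

A cusped hyperbolic $3$-manifold has a canonical ideal decomposition, but one can rarely say what it is. Quasifuchsian punctured-torus groups are an exception. For these, Gu\'eritaud \cite{G1} proved the EPH Conjecture of \cite{ASWY}: the canonical decomposition of the interior of the convex core is the layered one which follows the Farey tessellation from one pleating lamination to the other. In particular it depends only on the projective classes of the two laminations.

In this paper we ask what becomes of this theorem on an arbitrary punctured surface. We attach a layered triangulation to almost every projective measured lamination, and prove that it is the canonical decomposition near any boundary component of a convex core which is pleated along that lamination. We also show that in higher genus the projective classes do not determine the finitely many remaining cells.

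\subsection{Objects of study}
Let $S$ be an oriented surface of genus $g$ with $n\geq1$ punctures and negative Euler characteristic, other than the thrice-punctured sphere. Let $\ML$ be its space of compactly supported measured laminations. Call $\lambda\in\ML$ \emph{maximal} if its complement consists of ideal triangles and once-punctured monogons (of one once-punctured bigon, if $S$ is the once-punctured torus). Such a lamination is minimal and has no closed leaf.

Lift a maximal $\lambda$ to the universal cover $\HH^2$. The closure of a complementary component is called a \emph{region}, and a parabolic fixed point is called a \emph{cusp}. Each cusp $q$ has its own region $P_q$, an ideal polygon with infinitely many sides. Let $\delta(X,Y)$ be the transverse measure of a geodesic segment joining the regions $X$ and $Y$, and let $\Pi\subset\RR$ be the group generated by all the $\delta(X,Y)$. It is also generated by the weights of $\lambda$ on a train track (Section \ref{sec:ae}). Fix a word norm $\|\cdot\|$ on $\Pi$.

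\begin{definition}
A maximal lamination is \emph{typical} if
\begin{enumerate}
\item[(T1)] there is $A>0$ such that $|s|\geq A^{-1}\|s\|^{-A}$ for all nonzero $s\in\Pi$;
\item[(T2)] $\delta(P_q,P_{q'})\notin2\Pi$ whenever $q,q'$ project to different punctures.
\end{enumerate}
\end{definition}

Both conditions are invariant under scaling, and (T2) is empty if $n=1$.

\begin{proposition}\label{prop:ae}
Lebesgue-almost every $\lambda\in\ML$ is typical. If $n=1$, so is every maximal lamination which is projectively fixed by a pseudo-Anosov map.
\end{proposition}

Draw from each puncture an arc transverse to $\lambda$, of measure $r$ (two arcs, on the once-punctured torus). These arcs cut the leaves into segments. Prolonging the segments along the arcs to the punctures gives an ideal triangulation $T_r$ of $S$, which undergoes infinitely many flips as $r$ decreases to $0$. Let $\D(\lambda)$ be the layered triangulation with one ideal tetrahedron for each flip; the \emph{level} of a tetrahedron is the value of $r$ at which its flip occurs. The details are in Section \ref{sec:setup}. The complex $\D(\lambda)$ is defined for every maximal $\lambda$ satisfying (T2). Up to finitely many tetrahedra it depends only on the projective class of $\lambda$. On the once-punctured torus, the $T_r$ are the Farey triangles along a ray to the slope of $\lambda$.

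\subsection{Geometric canonicity}
Let $\Gamma\simeq\pi_1(S)$ be a quasifuchsian, non-Fuchsian group, with pleating laminations $\lambda^+,\lambda^-$. Choose horoball neighborhoods of the $n$ cusps of $\HH^3/\Gamma$, all of the same circumference. The convex hull construction of Epstein and Penner \cite{EP}, extended to infinite volume by Akiyoshi and Sakuma \cite{AS}, yields a decomposition $\D^G$ of the interior of the convex core (Section \ref{sec:hull}). A tetrahedron of $\D(\lambda^\pm)$ is specified by four cusps, and we identify it with their convex hull in $\HH^3$. Cells are always counted modulo $\Gamma$.

\begin{theorem}\label{thm:main}
Let $S$ have any genus and any number $n\geq1$ of punctures, and suppose that $\lambda^+$ and $\lambda^-$ are typical. There exists $r>0$ such that every tetrahedron of $\D(\lambda^+)$ or $\D(\lambda^-)$ of level less than $r$ is nondegenerate and is a cell of $\D^G$. Moreover, $\D^G$ has only finitely many other $3$-cells, and these are finite-sided ideal polyhedra.
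\end{theorem}

Section \ref{sec:gen} extends this to other geometrically finite manifolds. On the once-punctured torus, the theorem of \cite{G1} needs neither exceptional cells nor exceptional laminations, and one would like the same statement for all $S$. It is false on both counts.

\begin{theorem}\label{thm:sharp}
Let $S$ be a once-punctured surface of genus $g\geq2$.
\begin{enumerate}
\item For almost every $(\lambda^+,\lambda^-)\in\ML^2$, the quasifuchsian groups with pleatings $(s\lambda^+,t\lambda^-)$, $s,t>0$, do not all have the same marked decomposition $\D^G$: the sets of cusps which span cells are not the same for all of them.
\item For a residual set of quasifuchsian groups, $\lambda^+$ and $\lambda^-$ are maximal and infinitely many $3$-cells of $\D^G$ belong to neither $\D(\lambda^+)$ nor $\D(\lambda^-)$.
\end{enumerate}
\end{theorem}

We do not describe $\D^G$ for laminations which are not typical.

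\subsection{Context}
The closest earlier result is the theorem of \cite{G1}. It followed J{\o}rgensen's description of Ford domains (see \cite{ASWY}) and Lackenby's theorem on punctured-torus bundles \cite{La}. Its proof maximizes volume over the angle structures of a triangulation which is known in advance. In higher genus, any two maximal laminations with distinct supports are the pleatings of a quasifuchsian group \cite{BO}, and Dular \cite{Du} has recently shown that this group is unique. These results give no description of $\D^G$, and we know of no earlier description in terms of the pleatings beyond the once-punctured torus and groups commensurable with it.

The usual higher-genus substitute for the Farey triangulation is Agol's veering triangulation \cite{Ag,G2}. It requires every complementary region to be punctured, which for $g\geq2$ happens only on a null set of laminations, and it need not be geometric \cite{HIS,FTW}. The flip sequence used here is a variant of a different classical construction: the induction of first return maps on a shrinking transversal, due to Rauzy \cite{Ra} (see \cite{BL} for non-orientable foliations). It is also close to Mosher's expansions of foliations by ideal triangulations \cite{Mo}. Our critical plaques play the role of the maximal rectangles of \cite{G2}. For a dual, Ford-domain view of $\D^G$, compare \cite{Ak}.

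\section{Strategy}

\subsection{Setup}\label{sec:setup}
Fix a complete hyperbolic metric of finite area on $S$, and a maximal $\lambda$ satisfying (T2). A \emph{stratum} is a region, or a leaf in $\HH^2$ which bounds no region. The function $\delta$ extends to a distance on the set of strata and makes it a real tree, whose branch points are regions. If $M$ is the median of three regions $X,Y,Z$, then
\begin{equation}\label{eq:parity}
\delta(X,Y)=\delta(X,Z)+\delta(Z,Y)-2\delta(Z,M)\equiv\delta(X,Z)+\delta(Z,Y)\pmod{2\Pi}.
\end{equation}

For each side of each $P_q$, consider the geodesic from $q$ which meets that side orthogonally, at a point called its \emph{foot}. The \emph{depth} of a point of this geodesic is its transverse measure from $q$. Stop the geodesic at depth $r_0$ and call the resulting ray a \emph{whisker}. Since no leaf is isolated, $\Pi$ is dense in $\RR$. We take $r_0\in\Pi$ so small that the whiskers project to disjoint embedded rays in $S$, cross the leaves almost orthogonally, and cross the other regions only far out in their spikes. A cusp $q$ \emph{visits} a stratum $x\neq P_q$ if a whisker of $q$ meets $x$. This whisker is then unique, and meets $x$ at depth $\delta(x,P_q)$.

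Collapsing the regions turns $\lambda$ into a measured foliation $\F$ without saddle connections, transverse to the whiskers. In the universal cover, its leaves are regular leaves, tripods (one for each triangle), and rays issuing from the cusps (one for each spike of each $P_q$). Every leaf has trivial stabilizer.

\begin{lemma}\label{lem:ties}
If a lifted leaf of $\F$ meets two whiskers at the same positive depth, then it is regular and the whiskers reach it from opposite sides.
\end{lemma}

\begin{proof}
On the once-punctured torus, $\F$ is linear of irrational slope and the claim is clear. Otherwise there is one whisker per puncture. The cusps $q,q'$ of the two whiskers then project to different punctures, since no nontrivial deck transformation preserves the leaf. Suppose the conclusion fails. If the leaf is singular, let $Z$ be its region. If it is regular, let $Z$ be a region on the side away from $q$ and $q'$. Then $\delta(P_q,Z)=\delta(Z,P_{q'})$, and (\ref{eq:parity}) contradicts (T2).
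\end{proof}

For $0<r<r_0$, let $W_r$ be the part of the whiskers of depth less than $r$. Its endpoints, of depth $r$, are the \emph{tips}. Cutting the leaves of $\F$ along $W_r$ produces \emph{plaques}. By minimality these are bounded segments and tripods. Each extremity of a plaque lies on a whisker or at a puncture, so in the universal cover it is labeled by a cusp.

Call a plaque \emph{special} if it is a tripod or contains a tip. The other plaques form finitely many bands of parallel segments in $S$. Pick one segment in each band and prolong it along the whiskers to the punctures. This defines a system $T_r$ of disjoint ideal arcs. Its complement has one ideal polygon for each special plaque, with a vertex for each extremity and for each tip of that plaque. By Lemma \ref{lem:ties}, the polygon is a triangle unless the plaque is
\begin{itemize}
\item a tripod containing one tip, or
\item a segment of a regular leaf containing two tips, one from each side.
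\end{itemize}
In these two cases the polygon is a quadrilateral, and we call the plaque and the level $r$ \emph{critical}.

Plaques have bounded length when $r$ is bounded below, so the critical levels accumulate only at $0$. Between them, $T_r$ is a constant ideal triangulation. When $r$ decreases through a critical level, at each critical plaque one band shrinks to nothing and another one opens. This is a flip in the corresponding quadrilateral. Starting from any non-critical level, these flips define $\D(\lambda)$. A change of metric only slides the germs of the whiskers along the leaves of $\F$, so it does not affect $T_r$ for small $r$. Scaling $\lambda$ only rescales $r$.

\begin{lemma}\label{lem:flips}
Every arc of $T_r$ is removed at some smaller level, and never returns. Hence distinct flips have distinct quadrilaterals, and every triangle created by a flip is destroyed by another flip.
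\end{lemma}

\begin{proof}
An arc $qq'$ of $T_r$ satisfies $0<\delta(P_q,P_{q'})<2r$, so it is eventually removed, say at level $r'$. If this happens at a regular leaf, then $\delta(P_q,P_{q'})=2r'$ and the arc cannot return. If it happens at the tripod of a triangle $X$, one end of the arc, say $q$, belongs to the tip. The dying band runs along the side through which the whisker of $q$ leaves $X$, and $q'$ visits the other spike of that side. So no whisker of $q'$ crosses the side through which the whisker of $q$ enters $X$. All strata at distance less than $r'$ from $P_q$ lie beyond the latter side, so again the arc cannot return.
\end{proof}

\begin{lemma}\label{lem:wide}
Fix a whisker of $q$, with foot on the side $\ell$ of $P_q$. Its tip lies on critical plaques of arbitrarily small level. As the level tends to $0$, the three other vertices of the quadrilateral accumulate on the two endpoints of $\ell$, and each endpoint is approached by at least one of them.
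\end{lemma}

\begin{proof}
The triangle of the plaque through the tip is destroyed infinitely often, and this happens only when the plaque is critical. The stratum $x$ of the critical plaque converges to $\ell$ in the closed disk, because the leaves through which the whisker enters and leaves $x$ do. Another vertex $q'$ satisfies $0<\delta(P_q,P_{q'})\leq2r$, so it eventually differs from any given cusp. The point where its whisker meets $x$ therefore leaves every compact set, and approaches an endpoint of $\ell$. That point is at bounded distance from the horoball at $q'$, whose Euclidean size tends to $0$, so $q'$ approaches the same endpoint. Finally, the plaque has extremities on both sides of the whisker of $q$.
\end{proof}

\subsection{Plan of the paper}
The idea is to find, for each critical plaque of small level $r$, a hyperplane of Minkowski space which supports the convex hull exactly at its four vertices. It is obtained by perturbing the support plane of the convex core along the plaque. The inequalities to be checked hold with margins polynomial in $r$, while the errors are smaller than any power of $r$.

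Section \ref{sec:typical} proves the polynomial bounds. Section \ref{sec:hull} describes the convex hull and the cusp link. Section \ref{sec:horo} locates the horoballs relative to the boundary of the core. Theorem \ref{thm:main} is proved in Section \ref{sec:proof} and Theorem \ref{thm:sharp} in Section \ref{sec:sharp}.

\section{Typical laminations}\label{sec:typical}

\subsection{Proof of Proposition \ref{prop:ae}}\label{sec:ae}
Work in the chart of $\ML$ given by positive weights on a complete train track \cite{PH}, with coordinates $\omega\in\RR^d$ relative to a basis of the integer solutions of the switch conditions. Outside countably many hyperplanes, $\lambda$ is maximal and the $\omega_i$ are rationally independent. In particular maximal laminations form a residual set of full measure.

For maximal $\lambda$, the weight of a branch is the distance $\delta$ between the two regions adjacent to it. Conversely, every $\delta(X,Y)$ is an integer combination of weights, as one sees by sliding the ends of a transversal along the spikes until they leave the track. So $\Pi=\sum\ZZ\omega_i$. Thus (T1) holds almost everywhere by the Borel--Cantelli lemma. By Liouville's inequality it also holds when the ratios of the $\omega_i$ are algebraic, as they are in the pseudo-Anosov case.

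For (T2), assume the $\omega_i$ rationally independent, and let $e$ be a path from $q$ to $q'$, where $q,q'$ project to different punctures. Some essential, non-peripheral simple closed curve has odd intersection with $e$. Twist it a large even number of times about a curve which meets it and lies in the interior of the chart. The result is a curve $c$, carried by the track, which still has odd intersection with $e$. There is a homomorphism $\Pi\to\ZZ$ sending the weights of $\lambda$ to those of $c$. By (\ref{eq:parity}), $\delta(P_q,P_{q'})$ is congruent modulo $2\Pi$ to the sum of the weights of the branches crossed by $e$. Its image is therefore odd, and (T2) holds. \qed

\subsection{Polynomial bounds}\label{sec:poly}
Let $\lambda$ be typical. Fix $\eta\in(0,1)$, to be chosen in Lemma \ref{lem:angle}. By compactness there is $\eta'>0$ such that every segment of length $\eta$ which leaves a leaf orthogonally contains a point at distance at least $\eta'$ from $\lambda$. The \emph{body} of a region is the set of its points whose distance from $\lambda$ lies in $[\eta',1]$. The bodies form a locally finite family with compact quotient in $S$.

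Constants may depend on $\lambda$, on the metric and on $\eta$. We write $O(r^\infty)$ for a quantity which is $O(r^N)$ for every $N$, uniformly in all other variables.

\begin{lemma}\label{lem:slide}
Let $m,m'$ be points of a leaf $\ell$, within a bounded distance of the bodies of regions $X,X'$ respectively. Then $\delta(\ell,X)\pm\delta(\ell,X')$ belongs to $\Pi$ and has norm $O(1+d(m,m'))$. The sign is $+$ if $X,X'$ lie on opposite sides of $\ell$, and $-$ otherwise.
\end{lemma}

\begin{proof}
Choose a chain of $O(1+d(m,m'))$ regions $X_i$ from $X$ to $X'$, lying alternately on the two sides of $\ell$, with consecutive bodies a bounded distance apart. The numbers $\delta(\ell,X_i)+\delta(\ell,X_{i+1})=\delta(X_i,X_{i+1})$ belong to a fixed finite subset of $\Pi$. Take their alternating sum.
\end{proof}

In particular, suppose that a point on a side of $X$ is at distance $t$ from the body of $X$, and within a bounded distance of the body of $Y\neq X$. Then (T1) gives
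\begin{equation}\label{eq:gap}
\delta(X,Y)\geq \mathrm{const}\cdot(1+t)^{-A}.
\end{equation}

\begin{lemma}\label{lem:poly}
There are $a,A'>0$ such that the following hold for small $r$.
\begin{enumerate}
\item The part of a whisker between its foot and a point of depth in $(0,r]$ has length $O(r^\infty)$.
\item Let the stratum $x$ be a leaf or a triangle. Two visits to $x$ of depth at most $3r$ occur at least $r^{-a}$ apart. If $x$ is a triangle, each occurs at least $r^{-a}$ from its center.
\item Every leaf segment of length $r^{-A'}$ meets $W_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The whisker meets $\lambda$ in a set of length zero \cite{BS}, so we need only add up its intersections with spikes. A crossing at distance $t$ from the body of its region has length $O(e^{-t})$. If its depth is at most $3r$, then $t\geq 2r^{-a}$ for a suitable $a$, by (\ref{eq:gap}). There are finitely many spikes in $S$, and each meets the whiskers a bounded number of times per unit length. So the total is $O(\exp(-r^{-a}))$.

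(2) The assertion about the center has just been proved, and it settles the case of visits to different spikes. Otherwise the two visits, of depths $\delta,\delta'$, occur on a common leaf of $\lambda$. The element $\delta\pm\delta'$ given by Lemma \ref{lem:slide} is nonzero by Lemma \ref{lem:ties}, and at most $6r$ in absolute value. Apply (T1), decreasing $a$ if necessary.

(3) Let $I$ be the union of two copies of each whisker of $S$, one for each direction of crossing, parametrized by depth. The first return map $F:I\to I$ of $\F$ is an interval exchange, possibly with flips. By Lemma \ref{lem:slide} and the choice of $r_0$, its discontinuities lie in $\Pi$ and its finitely many branches have the form $s\mapsto\pm s+\beta$ with $\beta\in\Pi$. Since $\Pi$ has rank at least $2$, the pigeonhole principle gives $r'\in\Pi\cap(0,r)$ with $\|r'\|=O(1/r)$. Let $I'\subset I$ be the part of depth at most $r'$.

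Apart from finitely many points, $I'$ splits into at most $N$ intervals on which the return time of $F$ to $I'$ is constant, where $N$ is independent of $r$. Let $u(j)$ be the measure of the set where this return time exceeds $j$. The function $u$ is nonincreasing and takes at most $N+1$ values. The first $j$ images of that set are disjoint, so $j\,u(j)\leq|I|$. The set is a union of at most $N$ intervals, whose endpoints reach a discontinuity of $F$ or an endpoint of $I'$ within $j$ steps. Hence $u(j)\in\Pi$ and $\|u(j)\|=O(j+1/r)$.

By (T1) there is an integer $D$ such that, for $r$ small and $j\geq1/r$, either $u(j)=0$ or $u(j)\geq j^{-D}$. In the second case
$$u(j^{D+1})\leq|I|\,j^{-D-1}<u(j).$$
Such a drop can occur at most $N$ times, so $u(j)=0$ for $j=\lceil1/r\rceil^{(D+1)^{N}}$. Each step of $F$ has bounded hyperbolic length. By minimality this proves (3) for a dense set of leaves, with depth at most $r'$, and the other leaves are limits of these.
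\end{proof}

\section{The convex hull}\label{sec:hull}

\subsection{Cells}
View $\HH^3$ as the upper hyperboloid in $\RR^{3,1}$, with form $\langle\cdot,\cdot\rangle$ of signature $(+,+,+,-)$. The horoball at a cusp $q$ is $\{m:-\langle m,b_q\rangle\leq1\}$ for an isotropic vector $b_q$. The $b_q$ form a closed discrete set $\mathcal B$. Let $C$ be its closed convex hull, and let $K$ be the closed convex cone spanned by the isotropic rays over the limit set $\Lambda$. Thus $K\cap\HH^3$ is the convex hull of $\Lambda$. The extreme points of $C$ lie in $\mathcal B$ and its recession cone is $K$, so $C=\mathrm{conv}(\mathcal B)+K$.

Let $C^*$ be the set of linear forms $f$ with $f\geq1$ on $\mathcal B$. It is closed, convex, nonempty and $\Gamma$-invariant, and its elements are nonnegative on $K$. We identify forms with vectors by means of $\langle\cdot,\cdot\rangle$. If $f\in C^*$ takes the value $1$ on $C$, the face $C\cap\{f=1\}$ projects radially to a \emph{cell} $\sigma_f\subset\HH^3$. It is the convex hull of its \emph{ideal vertices}, namely the cusps $q$ with $f(b_q)=1$ and the points of $\Lambda$ on whose rays $f$ vanishes. The cells cover the interior of the convex hull of $\Lambda$, and their traces on it form $\D^G$. A point $y$ of $\sigma_f$ satisfies $f(y)=\min_{f'\in C^*}f'(y)$.

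The boundary of the convex hull consists of two pleated planes $\Sigma^\pm$. Each is a copy of $\HH^2$, for the induced metric, bent along $\lambda^\pm$ \cite{EM}. If $\lambda^\pm$ is maximal, its measure has no atoms. There is then a unique support plane at each point of $\Sigma^\pm$, which varies continuously and depends only on the stratum $x$ of the point. Let $w_x$ be its inward unit normal, so that $\langle w_x,\cdot\rangle\geq0$ on $K$.

\begin{proposition}\label{prop:finite}
Suppose $\lambda^+$ and $\lambda^-$ are maximal. Then every $f\in C^*$ is positive on $K\smallsetminus\{0\}$. The cells are finite-sided ideal polyhedra, contained in the interior of the convex hull of $\Lambda$, and they are locally finite there.
\end{proposition}

\begin{proof}
Suppose $f$ vanishes on the ray over $\xi\in\Lambda$. Then $\xi$ is not a cusp, so it is a conical limit point \cite{BM}. Take a geodesic from another limit point to $\xi$, points $m_k\to\xi$ on it, and $\gamma_k\in\Gamma$ with $\gamma_km_k\to m\in\HH^3$. We have $f(m_k)\to0$. The forms $f\circ\gamma_k^{-1}$ have constant Lorentzian norm and are bounded at $\gamma_km_k$, so a subsequence converges to some $f'\in C^*$ with $f'(m)=0$. Since $m\in K$, the form $f'$ is a positive multiple of some $w_x$. By minimality, the $\Gamma$-orbit of $w_x$ accumulates on some $w_{P_q}$. So a multiple of $w_{P_q}$ lies in $C^*$, which is absurd because $\langle w_{P_q},b_q\rangle=0$.

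If $\sigma_f$ meets a given compact subset of the interior of $K\cap \HH^3$, say at $y$, then $f(y)$ is bounded. As $f\geq0$ on $K$, the form $f$ stays in a compact subset of $C^*$. Such forms are uniformly positive on the directions of $K$, so altogether they equal $1$ at only finitely many $b_q$. This proves the finiteness statements. Finally, a support plane contains at most one cusp, so no cell meets $\Sigma^\pm$.
\end{proof}

\subsection{The cusp link}\label{sec:link}
Scale all horoballs to circumference $\tau=2$ ($\tau=4$ for the once-punctured torus). In \emph{cusp coordinates} at $q$, we use the upper half-space with $q=\infty$, horoball at height $1$, and stabilizer generated by $u\mapsto u+\tau$. The Euclidean convex hull of $\Lambda\cap\mathbb C$ is a strip parallel to $\RR$. We let its upper edge be the one which corresponds to $\Sigma^+$. If $\lambda^+$ is maximal, the sides of $P_q\subset\Sigma^+$ are semicircles of radius $1$ over this edge, so \emph{the horoball at $q$ touches each side at the foot of its whisker}. (On the torus, use the elliptic involution, which exchanges the sides of the bigon.)

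Let $d_p$ be the Euclidean diameter of the horoball at a cusp $p\in\mathbb C$; by Shimizu's lemma, $d_p\leq\tau^2$. We have $b_\infty=(0,0,-1,1)$ and $b_p=\xi(p)/d_p$, where $\xi(p)=(2\re p,2\im p,1-|p|^2,1+|p|^2)$. So each $f\in C^*$ can be written
\begin{equation}\label{eq:power}
f(\xi(p))=f(b_\infty)\,\bigl(|p-z|^2-R^2\bigr),\qquad \langle f,f\rangle=f(b_\infty)^2R^2,
\end{equation}
with $z\in\mathbb C$ and $R^2\in\RR$. Comparing $p$ with $p\pm\tau$ shows that
\begin{equation}\label{eq:box}
|\re(p-z)|\leq\tau/2\quad\text{for every ideal vertex $p\neq\infty$ of $\sigma_f$.}
\end{equation}
Hence the cells which do not have $\infty$ as a vertex have bounded height. Under the hypothesis of Proposition \ref{prop:finite}, a high horosphere therefore cuts the $3$-cells at $\infty$ along a locally finite tiling of the open strip by compact convex polygons. Its quotient by $u\mapsto u+\tau$ is a tiled open annulus, the \emph{cusp link}.

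\section{Position of the horoballs}\label{sec:horo}

Assume $\lambda=\lambda^+$ is typical. Identify $\Sigma=\Sigma^+$ with $\HH^2$, and use its metric to draw the whiskers. For a stratum $x$ and a cusp $q$, put
$$h(x,q)=\langle w_x,b_q\rangle\geq0 .$$
If $x\neq P_q$, then $q$ is not an ideal point of $x$. Let $m$ be the point of $x$ which minimizes $-\langle m,b_q\rangle$. Then
\begin{equation}\label{eq:polar}
b_q=\rho\,(m+\cos\theta\;\nu+\sin\theta\;w_x),\qquad h(x,q)=\rho\sin\theta,
\end{equation}
with $\rho>0$ and $0\leq\theta\leq\pi/2$. If $\theta<\pi/2$, the point $m$ lies on a leaf of $x$, and $\nu$ is the unit normal to this leaf which is tangent to $\Sigma$ and points away from $x$, toward $q$. We call $(m,\rho,\theta)$ the \emph{coordinates of $q$ relative to $x$}. A small enough horoball at $q$ meets $\Sigma$ only in $P_q$, so there is a constant $c_0>0$ with $\rho\geq c_0$ for all $x\neq P_q$.

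\begin{lemma}\label{lem:visit}
If $q$ visits $x$ at depth $\delta$, then $\rho=1+O(\delta^\infty)$ and $\theta=\delta+O(\delta^\infty)$, and $m$ is within $O(\delta^\infty)$ of the whisker.
\end{lemma}

\begin{proof}
Let $m_0$ be the foot of the whisker, on the side $\ell_0$ of $P_q$, and let $\nu_0$ be the unit vector at $m_0$ pointing to $q$. By our normalization, $b_q=m_0+\nu_0$. The whisker enters $x$ at a point $m'$, after a length $\varepsilon=O(\delta^\infty)$ (Lemma \ref{lem:poly}). The leaves crossed on the way are disjoint from $\ell_0$, hence $O(\varepsilon)$-close to it near $m_0$, in position and direction. The bending between $P_q$ and $x$ is a limit of products of rotations about such leaves, of total angle $\delta$. It thus differs by $O(\varepsilon)$ from the rotation of angle $\delta$ about $\ell_0$. So $b_q=m'+\cos\delta\;\nu+\sin\delta\;w_x+O(\varepsilon)$, where $\nu$ is the normal at $m'$ pointing toward $P_q$. The lemma follows.
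\end{proof}

\begin{lemma}\label{lem:angle}
There is $\eta\in(0,1)$ with the following property. Suppose $\theta\leq\pi/4$ in (\ref{eq:polar}). If a stratum $y$ meets the geodesic segment of $\Sigma$ of length $\eta$ issuing from $m$ in the direction $\nu$, then
$$h(x,q)\geq h(y,q)+\tfrac12\,\rho\,\delta(x,y).$$
\end{lemma}

\begin{proof}
Bending along a leaf turns the inward normal in the plane orthogonal to that leaf. Thus $w_x-w_y=\int\nu_\ell\,d\lambda(\ell)$, where $\ell$ ranges over the leaves between $x$ and $y$, and $\nu_\ell$ is the unit normal to $\ell$ which is tangent to $\Sigma$ and points toward $y$. The vector $\nu_\ell$ varies continuously, and $\lambda$ is compact in $S$. Since $\langle\nu,b_q\rangle=\rho\cos\theta\geq\rho/\sqrt2$, we have $\langle\nu_\ell,b_q\rangle\geq\rho/2$ along the whole segment if $\eta$ is small enough.
\end{proof}

From now on the bodies of Section \ref{sec:poly} are defined with this $\eta$.

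\section{Proof of the main theorem}\label{sec:proof}

\subsection{The horoballs near a critical plaque}
Fix a critical plaque of small level $r$. Its stratum $x$ is a leaf or a triangle, and we view the plaque as the part of $x$ cut out by the whiskers at its extremities. Let $k\in\{2,3\}$ be the number of extremities. They are labeled by cusps $q_1,\dots,q_k$, which visit $x$ at depths $\delta_i<r$. The other $4-k$ vertices of the quadrilateral, which we also call tips, visit $x$ at depth $r$.

Say that a point of $x$ is \emph{near} if it is within $r^{-a}$ of the plaque. By Lemma \ref{lem:poly}(3), the near points form a set of diameter polynomial in $1/r$. Let $Y$ be a region whose body is within a bounded distance of a near point on a leaf of $x$. Then $2r$ and $2\delta(x,Y)$ belong to $\Pi$ and have norm polynomial in $1/r$. Indeed, if $x$ is a triangle, apply Lemma \ref{lem:slide} starting from the body of $x$. If $x$ is a leaf, apply it to the two tips, which gives $2r$, and to one tip and $Y$, which gives $r\pm\delta(x,Y)$. By (T1), there is a constant $B\geq1$ such that
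\begin{equation}\label{eq:margin}
\text{each of }\ \delta(x,Y)\ \text{ and }\ |\delta(x,Y)-r|\ \text{ is either $0$ or at least $r^B$.}
\end{equation}

\begin{lemma}\label{lem:near}
Let $q$ be a cusp with coordinates $(m,\rho,\theta)$ relative to $x$, and suppose that $m$ is near. Then $\sin\theta\geq r^B/2$. If moreover $h(x,q)\leq2r$, then $q$ visits $x$ at depth at most $3r$.
\end{lemma}

\begin{proof}
If $\theta>\pi/4$, then $h(x,q)\geq c_0/\sqrt2$ and there is nothing to prove. Otherwise the segment of Lemma \ref{lem:angle} contains a point $y$ of the body of a region $Y\neq x$. By that lemma and (\ref{eq:margin}), $\sin\theta\geq\delta(x,Y)/2\geq r^B/2$.

Now assume $h(x,q)\leq2r$. Then
$$\rho\leq4r^{1-B},\qquad h(Y,q)\leq2r,\qquad\delta(x,Y)\leq4r/c_0 .$$
We claim that $Y=P_q$. If not, let $(m',\rho',\theta')$ be the coordinates of $q$ relative to $Y$. Since $Y$ is convex and $m'$ is its point closest to $q$,
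$$c_0\cosh d(y,m')\leq\rho'\cosh d(y,m')\leq-\langle y,b_q\rangle\leq e^\eta\rho .$$
So $m'$ is within $O(\log\frac1r)$ of the body of $Y$. Also $\theta'\leq\pi/4$, as $h(Y,q)$ is small. Apply Lemma \ref{lem:angle} to $Y$ and use (\ref{eq:gap}). This gives $h(Y,q)\geq\mathrm{const}\cdot(\log\frac1r)^{-A}$, which contradicts $h(Y,q)\leq2r$ for small $r$.

Thus the leaf $\ell$ of $x$ through $m$ passes within $\eta$ of the body of $P_q$, and $\delta(\ell,P_q)=O(r)$. Modulo $\Gamma$, any sequence of such leaves with $r\to0$ subconverges to a leaf at distance $\delta=0$ from $P_q$, that is, to a side of $P_q$. So for small $r$ the leaf $\ell$ meets a whisker of $q$. The depth $\delta=O(r)$ of this visit satisfies $\sin\delta\leq2r+O(r^\infty)$ by Lemma \ref{lem:visit}, hence $\delta\leq3r$.
\end{proof}

\subsection{A support hyperplane}

\begin{proposition}\label{prop:support}
For small $r$, the vectors $b_q$ of the four vertices of a critical plaque are linearly independent. The linear form equal to $1$ on them is greater than $1$ on the rest of $\mathcal B$.
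\end{proposition}

\begin{proof}
We first define functions $t_1,\dots,t_k$ on $x$ and linear forms $\varphi_1,\dots,\varphi_k$ such that every cusp $q$, of coordinates $(m,\rho,\theta)$, satisfies
\begin{equation}\label{eq:phi}
\varphi_i(b_q)=\rho\,\bigl(e^{t_i(m)}+O(1)\bigr).
\end{equation}
If $x$ is a leaf, let $t_i$ be the signed arclength from one of the tips toward the extremity $q_i$. Let $\varphi_i$ equal $e^{t_i}$ on $x$ and vanish on the orthogonal complement of $x$. If $x$ is a triangle, let $t_i$ be the distance to the side opposite the spike visited by $q_i$. Let $\varphi_i$ be twice the inward unit normal to that side in the plane of $x$. Then $\varphi_i=2\sinh t_i$ on $x$, while $\varphi_i(w_x)=0$ and $|\varphi_i(\nu)|=2$ for the normal $\nu$ to any side. In both cases (\ref{eq:phi}) follows from (\ref{eq:polar}).

Let $L_i$ be the value of $t_i(m)$ for $q=q_i$. By Lemmas \ref{lem:poly}(2) and \ref{lem:visit}, we have $L_i\geq r^{-a}-O(1)$, and $t_i(m)\leq L_i-r^{-a}+O(1)$ for the three other vertices. Hence $e^{-L_i}\varphi_i(b_q)$ is $1+O(r^\infty)$ at $q_i$ and $O(r^\infty)$ at the other vertices. We look for a form
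$$f=\langle w_x,\cdot\rangle+\sum_{i=1}^ka_i\,e^{-L_i}\varphi_i+\beta\,\langle\nu_0,\cdot\rangle$$
which takes the same value $h_0$ at the four vertices. Here $\nu_0$ is a unit normal to $x$ tangent to $\Sigma$ if $x$ is a leaf, and $\beta=0$ if $x$ is a triangle. This is a linear system of four equations in four unknowns. By Lemma \ref{lem:visit}, up to errors $O(r^\infty)$ in its coefficients, it reads
$$\sin\delta_i\pm\beta\cos\delta_i+a_i=h_0\ \ \text{ at }q_i,\qquad\sin r\pm\beta\cos r=h_0\ \ \text{ at the tips}.$$
If there are two tips, they give opposite signs. So the matrix of the system has uniformly bounded inverse, and the solution satisfies
$$\beta=O(r^\infty),\qquad h_0=\sin r+O(r^\infty),\qquad a_i=\sin r-\sin\delta_i+O(r^\infty).$$
By (\ref{eq:margin}), $a_i\geq r^B/2$. The invertibility of the matrix shows that the four vectors are affinely independent. They lie on the hyperplane $f=h_0\neq0$, so they are linearly independent.

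Now let $q$ be any other cusp. Uniformly in $q$,
\begin{equation}\label{eq:f}
f(b_q)=\rho\,\Bigl(\sin\theta+\sum_ia_i\,e^{t_i(m)-L_i}+O(r^\infty)\Bigr).
\end{equation}
If $t_i(m)\geq L_i+\frac12r^{-a}$ for some $i$, then $f(b_q)\geq c_0\bigl(\frac12r^B\exp(\frac12r^{-a})-1\bigr)>h_0$.

Otherwise $m$ is near. By Lemma \ref{lem:near}, the term $\sin\theta$ absorbs the error in (\ref{eq:f}), so that
$$f(b_q)\geq\bigl(1-O(r^\infty)\bigr)\,h(x,q).$$
This exceeds $h_0$ if $h(x,q)>2r$. If $h(x,q)\leq2r$, then $q$ visits $x$ at a depth $\delta\leq3r$. By Lemma \ref{lem:poly}(2), this visit cannot occur less than $\frac12r^{-a}+O(1)$ beyond an extremity, so it occurs inside the plaque. Therefore $\delta\geq r$. As $q$ is not a tip, (\ref{eq:margin}) gives $\delta\geq r+r^B$. Lemma \ref{lem:visit} now yields $f(b_q)\geq\sin(r+r^B)-O(r^\infty)>h_0$. The form $f/h_0$ is the one required.
\end{proof}

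\subsection{The remaining cells}
By Propositions \ref{prop:finite} and \ref{prop:support}, there is a non-critical $r$ such that all tetrahedra of $\D(\lambda^+)$ of level less than $r$ are $3$-cells of $\D^G$. Fix a cusp, and let $U$ be the union of the tiles which these tetrahedra contribute to its link. By Lemma \ref{lem:flips}, each face of such a tetrahedron is shared with another one, unless it is a triangle of $T_r$. So the frontier of $U$ in the open annulus is compact. By Lemma \ref{lem:wide} and the continuity of the boundary map $\partial\HH^2\to\Lambda$, the set $U$ comes arbitrarily close to the upper edge of the strip. Hence it contains a neighborhood of the upper end of the annulus.

In the same way, $\D(\lambda^-)$ covers a neighborhood of the lower end. The tiling is locally finite, so only finitely many tiles remain. Every $3$-cell appears in the link of one of the $n$ cusps. Theorem \ref{thm:main} follows. \qed

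\section{Sharpness}\label{sec:sharp}

In this section $n=1$ and $g\geq2$. The marking identifies the cusps of all quasifuchsian groups with each other.

\begin{lemma}\label{lem:stable}
Let quasifuchsian groups $\Gamma_j$ converge to a quasifuchsian group $\Gamma$. Then the limit sets converge, $b_q(\Gamma_j)\to b_q(\Gamma)$ for each $q$, and $b_{q_j}(\Gamma_j)\to\infty$ for any sequence of distinct cusps $q_j$. Consequently, if $f_j\to f$ and $f$ is positive on $K\smallsetminus\{0\}$, then for large $j$ we have $f_j(b_q(\Gamma_j))>2$ for all $q$ outside a fixed finite set.
\end{lemma}

\begin{proof}
The $\Gamma_j$ are conjugate to $\Gamma$ by homeomorphisms of the sphere which tend to the identity. The vector $b_q$ is a continuous function of the primitive parabolic fixing $q$, and that parabolic is bounded when $b_q$ is. If the $b_{q_j}(\Gamma_j)$ had a bounded subsequence, conjugating back would give a convergent sequence of distinct elements of $\Gamma$. The last assertion follows from the others.
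\end{proof}

\subsection{The exceptional cells}
We prove Theorem \ref{thm:sharp}(1), using three known results.
\begin{itemize}
\item Every ideal cell decomposition of $S$ is the Epstein--Penner decomposition of some hyperbolic metric \cite{Pe}.
\item On the non-Fuchsian part of a neighborhood of the Fuchsian locus, the map $\Gamma\mapsto(\lambda^+,\lambda^-)$ is a homeomorphism onto an open subset of $\ML^2$ \cite[Theorems 1 and 2]{Bo}.
\item The mapping class group acts ergodically on pairs of projective measured laminations \cite{Ma,Ve}. In particular almost every orbit is dense.
\end{itemize}

Let $Q$ be a decomposition of $S$ into $2g-1\geq3$ ideal quadrilaterals, and $\Gamma_0$ a Fuchsian group for which $Q$ is canonical. Add a diagonal to each quadrilateral. Bend by the angle $\varepsilon$ along each diagonal and by $-(2g-1)\varepsilon$ along one edge of $Q$. The angles add up to $0$, so the puncture stays parabolic, and we obtain quasifuchsian groups $\Gamma_\varepsilon$ for small $\varepsilon$.

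For each quadrilateral there is a timelike form $f_0$, invariant under reflection in the plane of $\Gamma_0$, which equals $1$ on its four vectors $b_q$ and exceeds $1$ on the others. Since $\Gamma_{-\varepsilon}$ is the mirror image of $\Gamma_\varepsilon$, we have $f_0(b_q(\Gamma_\varepsilon))=1+O(\varepsilon^2)$ at the four vertices. Their cross-ratio leaves the real line at first order, so the determinant of the four vectors is of exact order $\varepsilon$. The form equal to $1$ on them is therefore $f_0+O(\varepsilon)$. By Lemma \ref{lem:stable}, for small $\varepsilon\neq0$ each quadrilateral of $Q$ spans a tetrahedral cell of $\D^G$, and this remains true in a neighborhood of $\Gamma_\varepsilon$.

The projective pleatings of the groups in this neighborhood contain a nonempty open set. Almost every pair $(\lambda^+,\lambda^-)$ is typical and is sent into that set by infinitely many mapping classes $\phi$. Suppose all groups with pleatings $(s\lambda^+,t\lambda^-)$ had the same decomposition $\D^G$. Then, for all these $\phi$, the quadrilaterals of $\phi^{-1}Q$ would span cells of it.

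The cells spanned by $\phi^{-1}Q$ are connected to each other along edges, every edge of $\D^G$ has finite degree, and $Q$ has finite stabilizer. So a given cell occurs for only finitely many $\phi$. By Theorem \ref{thm:main}, for a suitable $\phi$ all these cells are tetrahedra of $\D(\lambda^\pm)$ of arbitrarily small level. Two of them come from the same lamination. By Lemma \ref{lem:wide}, both of their quadrilaterals contain the germ at the puncture of the unique whisker of that lamination in their interior. But the quadrilaterals of $\phi^{-1}Q$ have disjoint interiors. This contradiction proves Theorem \ref{thm:sharp}(1). \qed

\subsection{The exceptional laminations}
Call a $3$-cell \emph{narrow} if, in cusp coordinates at each of its cusp vertices, its other ideal vertices form a set of diameter less than $1$. By Lemma \ref{lem:wide}, this diameter tends to $2$ at a tip as the level tends to $0$. So for maximal $\lambda^\pm$, only finitely many tetrahedra of $\D(\lambda^\pm)$ are narrow.

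We will use the fact that the induced metric and the pleating of $\Sigma^+$ define a local homeomorphism from quasifuchsian space to the product of Teichm\"uller space and $\ML$, whose local inverses are given by bending \cite{KT}. The same holds for $\Sigma^-$. In particular, the groups with both pleatings maximal form a residual set.

\begin{lemma}\label{lem:narrow}
For every $N$, a dense set of quasifuchsian groups have a narrow $3$-cell $\sigma_f$ with countably many ideal vertices and $\langle f,f\rangle>N$.
\end{lemma}

\begin{proof}
Start from a group with $\lambda^+$ maximal. Choose cusp coordinates in which the upper edge of the strip is $\RR$ and $\Lambda\cap\RR=2\ZZ$. Extend them continuously to nearby groups, keeping $\RR$ as upper edge. There are $\kappa>0$ and an arbitrarily small neighborhood $\mathcal U$ of the group, throughout which
\begin{equation}\label{eq:cluster}
\text{every $p\in\Lambda\cap\mathbb C$ with $\im p>-\kappa$ lies within $\tfrac1{10}$ of $2\ZZ$.}
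\end{equation}
Pick a group in $\mathcal U$ whose upper pleating is $\psi\gamma$, for a nonseparating simple closed curve $\gamma$ and a weight $\psi>0$. By (\ref{eq:cluster}), the flat piece at $\infty$ has a highest side, with endpoints $u_-$ near $0$ and $u_+$ near $2$. The perpendicular from $\infty$ to this side projects to a shortest arc $\alpha$ from the puncture to $\gamma$, and such an arc is simple. Since $g\geq2$, there is a simple closed geodesic $c$ which is disjoint from $\gamma\cup\alpha$ and does not separate $S\smallsetminus\gamma$. Keep the induced metric and replace the pleating by $\psi\gamma+\varepsilon c$. For small $\varepsilon>0$ the new group lies in $\mathcal U$. As $c$ misses $\alpha$, its flat piece at $\infty$ still has the long side, whose endpoints we again call $u_\pm$.

Consider the forms in $C^*$ which vanish on a lift $\tilde c$ of $c$. They are multiples $R\,w_\phi$ of the unit normals to the support planes along $\tilde c$, where $0\leq\phi\leq\varepsilon$. The values $\phi=0,\varepsilon$ do not occur, since both flat pieces along $\tilde c$ contain a cusp. For $0<\phi<\varepsilon$, the number $\langle w_\phi,b_q\rangle$ is comparable, locally uniformly in $\phi$, to the exponential of the signed distance from $\tilde c$ to the horoball at $q$. That distance tends to infinity on the set of cusps modulo the stabilizer of $\tilde c$. So our forms make up a nonempty closed convex subset of a planar sector, locally defined by finitely many inequalities. Let $f=R\,w_\phi$ be an extreme point. Two independent inequalities are equalities at $f$, so $\sigma_f$ is a $3$-cell. Its ideal vertices are cusps and the two endpoints of $\tilde c$. Evaluating $f$ at a cusp of an adjacent flat piece gives $R\geq\mathrm{const}/\varepsilon$, so $\langle f,f\rangle=R^2>N$ for small $\varepsilon$.

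To see that $\sigma_f$ is narrow, move any of its cusp vertices to $\infty$ by an element of the group. In (\ref{eq:power}), the open disk $D$ of center $z$ and radius $R$ lies in the upper component of $\mathbb C\smallsetminus\Lambda$, and its boundary contains the endpoints of a lift of $c$. Since $R$ is large and $D$ misses $\Lambda\cap\RR$, we have $\im z\geq\sqrt{R^2-1}$. Every other ideal vertex $p$ satisfies $|p-z|^2\leq R^2+4$. So $\im p>-\kappa$ for small $\varepsilon$, and $p$ is within $\frac1{10}$ of $2\ZZ$.

Suppose $\re z\in[u_-,u_+]$, up to translation by $2\ZZ$. Then $\overline D\cap\{\im\leq0\}$ is a circular cap whose chord lies in $[u_-,u_+]$ and whose angle is $O(1/R)$. The flat piece across the long side spans a plane which bounds an open disk $D'$ disjoint from $\Lambda$, bulging below $[u_-,u_+]$ at the angle $\psi$. For small $\varepsilon$ the cap lies in $D'\cup\{u_\pm\}$. So $u_\pm$ are the endpoints of a lift of $c$, which is absurd. Hence $\re z$ is within $\frac1{10}$ of an even integer. By (\ref{eq:box}), all the vertices $p$ lie within $\frac1{10}$ of that same integer.
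\end{proof}

\begin{lemma}\label{lem:persist}
Let $\Gamma$ and $\sigma_f$ be as in Lemma \ref{lem:narrow}. Every group with maximal pleatings close enough to $\Gamma$ has a $3$-cell $\sigma_{f'}$ with $\langle f',f'\rangle>N$ which is narrow or is not a tetrahedron.
\end{lemma}

\begin{proof}
Suppose that a sequence $\Gamma_j\to\Gamma$ contradicts this. Choose $y$ in the interior of $\sigma_f$, on no plane through three of its ideal vertices. Let $\sigma_{f_j}$ be a $3$-cell of $\Gamma_j$ containing $y$. Let $f_+$ be a form which is positive on the whole future light cone. By Lemma \ref{lem:stable}, for each $t>0$ the form $f+tf_+$ lies in $C^*(\Gamma_j)$ for large $j$. Hence $\limsup f_j(y)\leq f(y)$, and the $f_j$ are bounded. Any limit lies in $C^*(\Gamma)$ and is at most $f(y)$ at the interior point $y$, so it equals $f$. Thus $f_j\to f$. In particular $\langle f_j,f_j\rangle>N$ for large $j$, so by assumption $\sigma_{f_j}$ is a tetrahedron which is not narrow.

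After extraction, each of its four vertices is either a fixed cusp or has $b_q\to\infty$. In both cases it converges to an ideal vertex of $\sigma_f$. The four limits are distinct, by the choice of $y$. Seen from a fixed cusp, the three other vertices eventually have diameter less than $1$, because $\sigma_f$ is narrow. Seen from a vertex whose horoball shrinks to a point, their diameter tends to $0$. So $\sigma_{f_j}$ is narrow for large $j$, a contradiction.
\end{proof}

For each $N$, the neighborhoods given by Lemma \ref{lem:persist} cover a dense open set. Intersect these sets with each other and with the set of groups with maximal pleatings. A group in the resulting residual set has $3$-cells which are narrow or not tetrahedra, and on which the $\Gamma$-invariant quantity $\langle f,f\rangle$ is unbounded. So there are infinitely many such cells, and only finitely many of them can belong to $\D(\lambda^\pm)$. This proves Theorem \ref{thm:sharp}(2). \qed

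\section{Generalizations}\label{sec:gen}

Proposition \ref{prop:support} involves only one boundary component of the convex core, so the product structure of the manifold plays no real part.

\begin{theorem}
Let $M$ be an oriented, geometrically finite hyperbolic $3$-manifold with a $3$-dimensional convex core. Suppose that each boundary component $S_j$ of the core is incompressible, has at least one puncture, and has a typical pleating lamination $\lambda_j$. Choose horoballs of equal circumference at the rank one cusps, and arbitrary ones at the rank two cusps. Then the $3$-cells of $\D^G$ are the tetrahedra of sufficiently small level of the $\D(\lambda_j)$, together with finitely many finite-sided ideal polyhedra.
\end{theorem}

\begin{proof}
The proof of Proposition \ref{prop:finite} uses only geometric finiteness and the maximality of the $\lambda_j$. Let $\Sigma$ be a lift of $S_j$. It is a pleated plane, and distinct cusps of $\Sigma$ are distinct points of $\partial\HH^3$, because their stabilizers do not commute. After scaling all horoballs by a common factor, Section \ref{sec:horo}, Lemma \ref{lem:near} and Proposition \ref{prop:support} apply to $\Sigma$. A cusp $q$ of $M$ which is not a cusp of $\Sigma$ has no region, and we regard every stratum as different from $P_q$. For such a cusp, the proof of Lemma \ref{lem:near} shows that $h(x,q)>2r$.

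The proof of Lemma \ref{lem:wide} works equally well in the closed ball $\HH^3\cup\partial\HH^3$. The link of a rank one cusp is again an annulus, each end of which corresponds to a puncture of some $S_j$ and is covered by $\D(\lambda_j)$ as before. At a rank two cusp, (\ref{eq:box}) holds in two independent directions, so the link is a tiled compact torus and has finitely many tiles.
\end{proof}

\end{document}
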